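\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nrm}{nrm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
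\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Bends of Sphere Packings without Congruence Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an integral Kleinian sphere packing of $\RR^3$ in which every sphere touches another satisfies the local-global principle with only $O_\eps(X^\eps)$ exceptions up to $X$. In particular, no such packing has a reciprocity obstruction. The stabilizers of the spheres may be arbitrary non-congruence groups.
\end{abstract}

\maketitle

\section{Introduction:}

The central arithmetic question about an integral packing is which integers occur as bends, that is, as reciprocals of radii. For Apollonian circle packings it was long expected \cite{GLMWY} that congruences are the only obstruction for large integers. Bourgain and Kontorovich \cite{BK} proved this outside a set of $O(X^{1-\eta})$ integers up to $X$, for some $\eta>0$. Haag, Kertzer, Rickards, and Stange \cite{HKRS} then found that the expectation is false: reciprocity laws can remove entire families $ct^2$ or $ct^4$. The same happens in other circle packings \cite{RS}. This paper concerns the question one dimension higher, for the class of packings introduced by Kapovich and Kontorovich \cite{KK}.

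\begin{definition}
A \emph{packing} $\cP$ is an infinite collection of oriented spheres in $\RR^3\cup\{\infty\}$ whose interiors are disjoint and have dense union. It is \emph{Kleinian} if its set of accumulation points is the limit set of a geometrically finite group $\Gamma$ of isometries of $\HH^4$, and \emph{integral} if all of its bends are integers. An integer is \emph{admissible} if it is congruent to a bend modulo every positive integer, and \emph{exceptional} if it is admissible but is not a bend.
\end{definition}

This class contains the crystallographic packings of Kontorovich and Nakamura \cite{KN}, and so the packings that Sheydvasser \cite{She} built from quaternion orders. It is large: every commensurability class of non-uniform arithmetic lattices acting on $\HH^4$ gives rise to integral examples \cite{KK}. The local-global principle asserts that only finitely many positive integers are exceptional. Kontorovich \cite{Kon} proved it for Soddy packings, and Dias \cite{Dias} and Nakamura \cite{Nak} adapted his argument to orthoplicial packings. Jones \cite{Jon} has proposed extending it to further Kleinian packings.

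These arguments, like the density one theorem of Fuchs, Stange, and Zhang \cite{FSZ} for circles, begin with an observation of Sarnak \cite{Sar}. Up to a shift, the bends of the spheres tangent to a given sphere are values of a quadratic form on orbits of the stabilizer of that sphere. If the stabilizer is a congruence group, an orbit is cut out by congruence and coprimality conditions, and the classical theory of quadratic forms applies. In general, however, the stabilizer is only commensurable with a Bianchi group, and most subgroups of finite index in a Bianchi group are not congruence subgroups. Their orbits have no such description. Kontorovich and Nakamura \cite{KN} point out, for circle packings, that this difficulty leaves even the density one problem open. We overcome it in dimension three, with an exceptional set smaller than every power of $X$.

\section{Summary of Main Results:}

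\begin{theorem}\label{Main}
Let $\cP$ be an integral Kleinian packing of $\RR^3$ in which every sphere is tangent to some other sphere. For every $\eps>0$, the number of exceptional integers in $[1,X]$ is $O_{\cP,\eps}(X^\eps)$.
\end{theorem}

We make no assumption on the stabilizers or on the dimension of the limit set, and $\cP$ need not be bounded, crystallographic, or super-integral. The statement is false for circle packings, where reciprocity can produce $\gg X^{1/2}$ exceptions. In $\RR^3$ it rules out every obstruction of that shape.

\begin{corollary}
Let $\cP$ be as above, and let $F\in\ZZ[t]$ be non-constant with positive leading coefficient. Then $F(t)$ is exceptional for only $O_{\cP,F,\eps}(Y^\eps)$ integers $1\le t\le Y$.
\end{corollary}

Theorem \ref{Main} cannot be reduced to the congruence case by a better choice of sphere or of symmetry group.

\begin{theorem}\label{Examples}
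There are super-integral packings satisfying the hypotheses of Theorem \ref{Main} in which no sphere has a stabilizer containing a congruence subgroup, even in the full symmetry group.
\end{theorem}

We stop short of the full local-global principle in two respects. We do not prove that the exceptional set is finite, and we do not treat spheres that touch no other sphere.

Here is the plan of the proof. If $N$ is exceptional, then a certain Hermitian equation $f(x)=M$ has no solution in an orbit of a non-congruence group $\Delta$. It does have $X^{1-o(1)}$ solutions in the orbit of the congruence closure. Rational rotations of $f$ carry solutions to solutions, so each solution must avoid a prescribed coset of each of many conjugates of $\Delta$ (Section \ref{Rotations}). We show that these conjugates behave independently to a very high order (Section \ref{Independence}). This rests on a spectral gap for tensor products of conjugates which is uniform in the number of factors (Theorem \ref{Gap}). On the other hand, the solutions for one value of $M$ make up about the square root of a ball in the Bianchi group, and those for $X^\eps$ values make up slightly more (Section \ref{Pairs}). The excess lets us multiply solutions together so that almost half of each factor cancels against the next, while what remains is almost uniformly random. The products still show a bias in the conjugates, and they are too well spread for that to be possible (Section \ref{Walk}).

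Several ingredients have well-known ancestors. The last step is modeled on Gromov's observation \cite{Gro} that random groups collapse at density greater than one half. The count of close pairs is a version of Linnik's basic lemma \cite{Lin}. That a non-congruence group has many essentially different conjugates is an idea going back to Serre, and it is used to great effect in \cite{CDT}.

\section{Notation:}

\begin{tabular}{ll}
$K$, $\OO$ & an imaginary quadratic field and its ring of integers.\\
$\OO_\ell$, $\Af$ & the ring $\OO\otimes\ZZ_\ell$, and the finite adeles of $K$.\\
$w$, $(\,\cdot\mid\fl)$ & the number of roots of unity in $K$, and the $w$-th power residue symbol.\\
$\Lambda(n)$ & the principal congruence subgroup of $SL(2,\OO)$ of level $n\in\ZZ$.\\
$\ee$, $\mathbf n(t)$ & the column vector $(1,0)$, and the matrix $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$.\\
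$\|g\|$ & the operator norm.\\
$o$ & the point of $\HH^3$ fixed by $SU(2)$, so that $\dist(o,go)=\log\|g\|^2$.\\
$X$, $L$ & a large parameter, and $L=\log X$.
\end{tabular}

\medskip
\noindent A vector is \emph{unimodular} if its coordinates generate the unit ideal. Implied constants may depend on the packing, and $o(1)$ refers to the limit $X\to\infty$.

\section{Bends as Values of Hermitian Forms:}\label{Forms}

We use some standard facts from \cite{KK}. The group $\Gamma$ is Zariski dense, it permutes the spheres of $\cP$ with finitely many orbits, and the stabilizer of each sphere acts as a lattice on the hyperbolic $3$-space that the sphere bounds. We may assume that $\Gamma$ preserves orientation.

In inversive coordinates, oriented spheres are the unit vectors of a real quadratic space $V$ of signature $(4,1)$. The bend of $u$ is $\langle u,y_\infty\rangle$ for a fixed null vector $y_\infty$, and tangent spheres $u,v\in\cP$ satisfy $\langle u,v\rangle=-1$. Let $\cL$ be the $\ZZ$-span of $\Gamma y_\infty$. Both $\cL$ and the $\ZZ$-span of $\cP$ span $V$, and they pair integrally, so both are lattices. The invariant form is unique up to scale and equals $1$ on $\cP$. It is therefore rational on the second lattice, and the two lattices span the same rational quadratic space $V_\QQ$.

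Every admissible integer lies in the closure in $\widehat\ZZ$ of the bends of a single orbit $\Gamma u$. We fix $u\in\cP$ and treat only those integers. Fix $v\in\cP$ tangent to $u$. The rational space $v^\perp$ has signature $(3,1)$ and contains the null vector $u+v$. For a suitable $K$ we may thus identify it with the Hermitian $2\times2$ matrices over $K$, so that the quadratic form is a negative multiple of the determinant and $u+v=\ee\ee^*$. Then $g\in SL(2,K)$ acts on $V_\QQ$, fixing $v$ and sending $H\in v^\perp$ to $gHg^*$. The elements of $SL(2,\OO)$ that act as elements of $\Gamma$ form a subgroup $\Delta_0$ of finite index.

For $y\in\cL$ and a column vector $x=(a,c)$, put
\[
b=\langle v,y\rangle,\qquad f(x)=t_0\langle xx^*,y\rangle=A|a|^2+B\bar ac+\bar Ba\bar c+C|c|^2 .
\]
The fixed integer $t_0>0$ is chosen so that $A,C\in\ZZ$ and $B\in\OO$ for all $y\in\cL$. If $y$ is null, then $D=AC-|B|^2$ equals $t_1b^2$ for a fixed rational $t_1>0$. Let $y=\gamma^{-1}y_\infty$ with $\gamma\in\Gamma$. Then $A/t_0$ is the sum of the bends of $\gamma u$ and $\gamma v$, which is non-negative, so $f$ is positive definite when $b\neq0$. For $g\in\Delta_0$, the sphere $\gamma gu$ has bend $f(g\ee)/t_0-b$. Thus
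\begin{equation}\label{Criterion}
N\text{ is a bend if }f(x)=t_0(N+b)\text{ for some }y\in\Gamma y_\infty\text{ and }x\in\Delta_0\ee .
\end{equation}

The group $\Gamma$ is Zariski dense and contains unipotent elements. So there are unipotents $U_1,\dots,U_{10}\in\Gamma$ whose logarithms form a basis of $\mathfrak{so}(V)$. The polynomial map $U(\mathbf t)=U_1^{t_1'}\cdots U_{10}^{t_{10}'}$, where $\mathbf t=(t_1',\dots,t_{10}')$, has degree at most two in each variable, and its derivative at $0$ is invertible. Its image is Zariski dense in $SO(V)$, so its coefficients span $\operatorname{End}(V_\QQ)$.

We now fix a sufficiently divisible integer $m$ with the following three properties.

\begin{enumerate}
\item[(M1)] The Kubota symbol $\kappa$, which assigns to a matrix with first column $(a,c)$ the power residue symbol of $c$ modulo $a$, is a homomorphism on $\Lambda(m)$. For $c\ne0$, reciprocity gives
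\begin{equation}\label{Kubota}
\kappa(a,c)=\prod_{\fl\mid c,\ \fl\nmid m}(a\mid\fl)^{\ord_\fl(c)} .
\end{equation}
\item[(M2)] There is a normal subgroup $\Delta$ of finite index in $\Lambda(m)$, contained in $\Delta_0\cap\ker\kappa$, such that $\Delta\Lambda(n)=\Lambda(m)$ for every multiple $n$ of $m$.
\item[(M3)] Every prime $\ell\nmid m$ is at least $5$, is unramified in $K$, and is prime to $t_0$ and $t_1$. The coordinates $(A,B,C,b)$ identify $\cL\otimes\ZZ_\ell$ with $\ZZ_\ell\oplus\OO_\ell\oplus\ZZ_\ell\oplus\ZZ_\ell$, the vector $y_\infty$ is primitive there, and the coefficients of $U(\mathbf t)$ span $\operatorname{End}(\cL/\ell\cL)$. The closure of $\Gamma$ in $SO(\cL\otimes\widehat\ZZ)$ contains the image of $\operatorname{Spin}(\cL\otimes\ZZ_\ell)$, which is transitive on primitive null vectors.
\end{enumerate}

For (M1), see \cite{Kub,BMS}. The symbol has order exactly $w$ on every congruence subgroup of $\Lambda(m)$, and each of its conjugates under $SL(2,K)$ agrees with it on some congruence subgroup. For (M2), start with any level at which $\kappa$ is defined, and let $\Delta_1$ be the normal core of $\Delta_0\cap\ker\kappa$ in $SL(2,\OO)$. Take $m$ so that $\Delta_1\Lambda(m)$ is as small as possible, and put $\Delta=\Delta_1\cap\Lambda(m)$. The last sentence of (M3) is strong approximation \cite{MVW}.

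\section{Non-Congruence Representations:}

\begin{definition}
A \emph{germ} is a unitary representation with finite image of a congruence subgroup of $SL(2,K)$. Two germs are identified if they become isomorphic on a smaller congruence subgroup. A germ is \emph{non-metaplectic} if none of its irreducible constituents is a power of $\kappa$. In particular, it then has no trivial constituent.
\end{definition}

Let $\widehat{SL}$ be the completion of $SL(2,K)$ with respect to its arithmetic subgroups. It is an extension of $SL(2,\Af)$ by the congruence kernel $\mathcal C$, and germs are the same thing as continuous finite-dimensional representations of $\mathcal C$. The group $GL(2,K)$ acts on germs by $\pi^R(\gamma)=\pi(R\gamma R^{-1})$. The action of $SL(2,K)$ extends to an action of $SL(2,\Af)$ with open stabilizers. On any finite set of germs, each adelic element acts as some rational element does.

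The next lemma is a centrality argument of a familiar kind; compare \cite{PR}.

\begin{lemma}\label{Central}
An irreducible germ $\sigma$ that is fixed by $SL(2,K_\fp)$ for some prime $\fp$ is a power of $\kappa$.
\end{lemma}

\begin{proof}
The germ is fixed by $SL(2,K_\fp)\times\mathcal K$ for some compact open subgroup $\mathcal K$ away from $\fp$. Let $E$ be the preimage of this group in $\widehat{SL}$, modulo the kernel of $\sigma$ on $\mathcal C$. It is an extension of $SL(2,K_\fp)\times\mathcal K$ by the finite group $\sigma(\mathcal C)$. By Serre \cite{Ser}, $SL(2,\OO[1/\fp])$ has the congruence subgroup property. An open subgroup of finite index in $E$ therefore contains a congruence subgroup of $SL(2,\OO[1/\fp])$, hence contains its closure, and hence contains $\sigma(\mathcal C)$.

Applying this to the centralizer of $\sigma(\mathcal C)$ shows that $\sigma$ is a character. Let $\mathcal X_\fp$ be the group of characters of $\mathcal C$ fixed by $SL(2,K_\fp)$. Restricting $E$ to $SL(2,K_\fp)$ gives a homomorphism
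\[
\mathcal X_\fp\to H^2(SL(2,K_\fp),\RR/\ZZ).
\]
If $\sigma$ is in the kernel, then the commutator subgroup of the restricted extension is a closed normal subgroup of $E$ mapping isomorphically onto $SL(2,K_\fp)$. The quotient of $E$ by it is profinite, so some open subgroup of finite index in $E$ meets $\sigma(\mathcal C)$ trivially. Thus $\sigma=1$.

By Moore \cite{Moo}, the order of the cohomology group is the number of roots of unity in $K_\fp$. In particular $\mathcal X_\fp$ is finite. For any other prime $\fl$, the group $SL(2,K_\fl)$ permutes $\mathcal X_\fp$ and has no proper subgroup of finite index, so $\mathcal X_\fp\subset\mathcal X_\fl$. The order of $\mathcal X_\fp$ therefore divides the number of roots of unity in every $K_\fl$, and so divides $w$. Since $\kappa\in\mathcal X_\fp$ has order $w$, it is a generator.
\end{proof}

Write $\partial_h\pi=\pi\otimes\bar\pi^h$.

\begin{corollary}\label{Difference}
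If $\pi$ is non-metaplectic, then so is $\partial_h\pi$ for all $h$ outside a compact subset of $SL(2,K_\fp)$.
\end{corollary}

\begin{proof}
If $\kappa^i$ occurs in $\partial_h\pi$, then $\sigma_2^h=\sigma_1\otimes\kappa^{-i}$ for some constituents $\sigma_1,\sigma_2$ of $\pi$. This confines $h$ to a coset of the stabilizer of $\sigma_2$. That stabilizer is open, and it is proper by Lemma \ref{Central}. Proper open subgroups of $SL(2,K_\fp)$ are compact \cite{Pra}.
\end{proof}

\section{A Uniform Spectral Gap:}

A \emph{section} of a germ $\pi$ is a map $F$ from $\HH^3$ to the space of $\pi$ which is equivariant under some congruence subgroup, with $F$ and $dF$ square-integrable on the quotient. The $L^2$ norms $\|\cdot\|_2$ are taken with respect to the probability measure on the quotient. Put
\[
\lambda(\pi)=\inf_{F\ne0}\ \|dF\|_2^2/\|F\|_2^2 .
\]
This number is invariant under the actions of $GL(2,K)$ and $SL(2,\Af)$. We use two known inequalities.

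\begin{enumerate}
\item[(I1)] A function $F$ on a congruence quotient of $\HH^3$ has variance at most $\frac43\|dF\|_2^2$. This follows from Gelbart and Jacquet \cite{GJ}.
\item[(I2)] The map $\Phi\mapsto(\Phi\Phi^*)^{1/2}$ is $\sqrt2$-Lipschitz for the Hilbert--Schmidt norm $|\cdot|$, in all dimensions. This is due to Araki and Yamagami \cite{AY}.
\end{enumerate}

Statements like the following are known (see \cite{Sha,KS}); we include the short proof.

\begin{lemma}\label{Positive}
If $\pi$ has no trivial constituent, then $\lambda(\pi)>0$.
\end{lemma}

\begin{proof}
Let $\pi$ be defined on $\Lambda(n)$. Sections over deeper principal congruence subgroups decompose into sections $F$ of $\xi\otimes\pi$ over $\Lambda(n)$, where $\xi$ is an irreducible representation of a congruence quotient. View $F$ as a matrix of rank at most $\dim\pi$. Then $\Psi=(FF^*)^{1/2}$ is a section of $\operatorname{End}(\xi)$, and its mean is scalar by Schur's lemma. If $\dim\xi\ge2\dim\pi$, the squared distance from $\Psi$ to the scalars is everywhere at least $|F|^2/2$. By (I1) and (I2), $\|dF\|_2^2\ge\frac3{16}\|F\|_2^2$.

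Only finitely many $\xi$ remain, by Jordan's theorem, because open subgroups of $SL(2,\widehat\OO)$ are finitely generated and have finite abelianization. For each of them $\xi\otimes\pi$ has no invariant vector, and we use the spectral gap of a fixed finite cover.
\end{proof}

The next lemma removes a tensor factor about which almost nothing is known. The cost does not depend on its dimension.

\begin{lemma}\label{Rank}
Let $\sigma,\omega$ be germs with $\lambda(\sigma\otimes\omega)<1/100$. Suppose that $h_1,\dots,h_q\in SL(2,\Af)$ fix $\omega$, and that $q\ge16\dim\omega$. Then $\lambda(\partial_h\sigma)\le8\lambda(\sigma\otimes\omega)$ for some $h=h_jh_i^{-1}$ with $i\ne j$.
\end{lemma}

\begin{proof}
Take a section $F$ of $\sigma\otimes\omega$ with $\|F\|_2=1$ and $\|dF\|_2^2=\lambda<1/100$. By (I1), $|F|$ has variance less than $1/75$. Replacing $F$ by $F/\max(1,|F|)$, we obtain
\[
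|F|\le1,\qquad\|F\|_2^2\ge1/2,\qquad\|dF\|_2^2\le\lambda .
\]
We may assume that the $h_i$ are rational. Then $F_i=F\circ h_i$ is a section of $\sigma^{h_i}\otimes\omega$ with the same three properties. Regard $\Phi=(F_1,\dots,F_q)$ as a linear map from $\bar\omega$ to $\bigoplus_i\sigma^{h_i}$, and put $\Psi=(\Phi\Phi^*)^{1/2}$. The block $\Psi_{ij}$ is a section of $\sigma^{h_i}\otimes\bar\sigma^{h_j}$.

Since $\Psi_{ii}^2\le(\Psi^2)_{ii}=F_iF_i^*\le1$, and $\Psi$ has rank at most $\dim\omega$, we have at every point
\[
\sum_i|\Psi_{ii}|^2\le\tr\Psi\le\sqrt{\dim\omega}\,|\Psi|\le\sqrt{q\dim\omega}\le q/4 .
\]
Hence $\sum_{i\ne j}\|\Psi_{ij}\|_2^2\ge q/4$, while $\sum_{i,j}\|d\Psi_{ij}\|_2^2\le2q\lambda$ by (I2). So $\lambda(\sigma^{h_i}\otimes\bar\sigma^{h_j})\le8\lambda$ for some $i\ne j$. Let $\lambda$ tend to $\lambda(\sigma\otimes\omega)$.
\end{proof}

Say that a germ has \emph{room} $s$ at $\fp$ if it is fixed by some $SL(2,\OO_\fp)$-conjugate of the group $\{\mathbf n(t):t\in K_\fp,\ \ord_\fp t\ge-s\}$. The \emph{depth} of $h\in SL(2,K_\fp)$ is the least $t$ such that $\fp^th$ is integral. We need two observations.

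\begin{enumerate}
\item[(R1)] If $\omega$ has room $t+t'$ at $\fp$, where $2^{t'}\ge16\dim\omega$, then in Lemma \ref{Rank} we can take $h\in SL(2,K_\fp)$ of depth in $(t,t+t']$. Indeed, let the $h_i$ represent the cosets of $\fp^{-t}$ in $\fp^{-t-t'}$.
\item[(R2)] If $\sigma$ is fixed by $SL(2,\OO_\fp)$ and the $\fp$-component of $h$ has depth $t$, then $\sigma^h$ has room $2t$ at $\fp$. This follows from the Cartan decomposition.
\end{enumerate}

\begin{theorem}\label{Gap}
Let $\pi$ be a non-metaplectic germ, and let $\fp_1,\dots,\fp_r$ be distinct primes such that each $SL(2,\OO_{\fp_\nu})$ fixes $\pi$. There are $c_0,C_0>0$ such that
\[
\lambda(\pi\otimes\omega_1\otimes\dots\otimes\omega_r)\ge c_0
\]
for all germs $\omega_1,\dots,\omega_r$ for which $\omega_\nu$ has room at least $C_0\log(2\dim\omega_\nu)$ at $\fp_\nu$.
\end{theorem}

\begin{proof}
Fix $t'$ with $2^{t'}\ge16(\dim\pi)^{2^r}$. We define finite sets $\Pi_\nu$ of non-metaplectic germs, starting from $\Pi_0=\{\pi\}$. By Corollary \ref{Difference} there is an $s_\nu\ge0$ such that $\partial_h\pi'$ is non-metaplectic whenever $\pi'\in\Pi_{\nu-1}$ and $h\in SL(2,K_{\fp_\nu})$ has depth greater than $s_\nu$. Let $\Pi_\nu$ consist of these germs for depths in $(s_\nu,s_\nu+t']$. It is finite because stabilizers are open. Put $s_*=t'+\max_\nu s_\nu$.

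Let $\lambda=\lambda(\pi\otimes\omega_1\otimes\dots\otimes\omega_r)$. We may assume that $\lambda<8^{-2r}/100$. Use Lemma \ref{Rank} and (R1) to remove $\omega_1$, by means of an element $h_1\in SL(2,K_{\fp_1})$ of depth greater than $s_*$. This replaces each remaining factor by its image under $\partial_{h_1}$, which squares its dimension and preserves its room at the other primes. If $C_0$ is large, we can go on to remove all of the $\omega_\nu$. We obtain $h_\nu\in SL(2,K_{\fp_\nu})$ of depth greater than $s_*$ with
\[
\lambda(\partial_{h_1}\cdots\partial_{h_r}\pi)\le8^r\lambda .
\]
The operators $\partial_{h_\nu}$ commute. So for each $\nu$ this germ has the form $\sigma\otimes\bar\sigma^{h_\nu}$, where $\sigma$ is fixed by $SL(2,\OO_{\fp_\nu})$. By (R2), the second factor has room $s_*$ at $\fp_\nu$. By Lemma \ref{Rank} and (R1), we may replace $h_\nu$ by an element of depth in $(s_\nu,s_\nu+t']$ at the cost of a factor $8$. Doing this for each $\nu$ in turn produces a germ $\pi'\in\Pi_r$ with $\lambda(\pi')\le8^{2r}\lambda$. Now apply Lemma \ref{Positive}.
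\end{proof}

A spectral gap gives cancellation over balls in the usual way.

\begin{lemma}\label{Counting}
For $Y\ge1$ there is a function $W_Y\ge0$ on $SL(2,\OO)$, with $W_Y(\gamma)\ge1$ for $\|\gamma\|^2\le Y$ and $\sum W_Y\ll Y^2$, that has the following property. For every $c_0>0$ there is a $\theta\in(0,1/2]$ such that
\[
\sum_{\gamma\in\Lambda(n)}W_Y(\gamma)\tr\rho(\gamma)\ll(\dim\rho)\,Y^{2-\theta},
\]
uniformly in $n$ and in the unitary representations $\rho$ of $\Lambda(n)$ with finite image and $\lambda(\rho)\ge c_0$.
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be a continuous function of integral one supported in the unit ball about $o$. Put
\[
W_Y(\gamma)=\iint_{\dist(z,\gamma z')\le\log Y+2}\psi(z)\psi(z')\,dz\,dz' .
\]
For a unit vector $\mathbf v$, the section $F(z)=\sum_{\gamma\in\Lambda(n)}\psi(\gamma^{-1}z)\rho(\gamma)\mathbf v$ has bounded $L^2$ norm for the unnormalized measure on $\Lambda(n)\backslash\HH^3$. Unfolding gives $\sum W_Y(\gamma)\langle\rho(\gamma)\mathbf v,\mathbf v\rangle=\langle\mathcal BF,F\rangle$, where $\mathcal B$ integrates over balls of radius $\log Y+2$. The spherical function with eigenvalue $1-\nu^2$ is $\sinh(\nu t)/(\nu\sinh t)$. So $\mathcal B$ has norm $O(Y^{2-\theta})$ on the spectrum above $c_0$, provided that $\theta(2-\theta)\le c_0$. Sum over an orthonormal basis.
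\end{proof}

\section{A Form with Many Rotations:}\label{Rotations}

Fix three distinct primes $p_1,p_2,p$ that split in $K$ and do not divide $m$, and primes $\fp_1,\fp_2,\fp$ above them. We take $p$ so large that $(2-t^w\mid\fp)$ assumes every $w$-th root of unity as $t$ runs over $(\OO/\fp)^\times$; this is possible by Weil's bound. Set
\[
J=\lfloor L^{0.3}\rfloor,\qquad s=\lfloor L^{0.65}\rfloor,\qquad k=L^{0.45}+O(1)\quad\text{with }k\equiv1\bmod w .
\]
What matters about these choices is that
\begin{equation}\label{Parameters}
Js+k^2=o(L),\qquad J^2=o(s),\qquad L=o(J^2k).
\end{equation}
Throughout this section, $N\in[X,2X]$ lies in the closure of the bends of $\Gamma u$. All estimates are uniform in $N$.

We shall use the following consequence of Brun's sieve. If at most two residue classes are forbidden modulo each of $O(L)$ odd primes, then some integer $0\le t\le L^{O(1)}$ avoids them all. Indeed, by the fundamental lemma \cite{FI}, a proportion $\gg(\log L)^{-2}$ of the interval survives the primes below $L^2$, and the other primes remove a proportion $O(1/L)$.

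\begin{lemma}\label{ChooseForm}
There is a $y\in\Gamma y_\infty$ with $\log\|y\|\ll k$ such that, with $M=t_0(N+b)$,
\begin{enumerate}
\item for each $\ell\mid m$, the ratio $M/A$ is the norm of an element of $1+m\OO_\ell$;
\item $AbM$ is prime to $p_1p_2$;
\item $\ord_pA=\ord_pM=k$ and $\ord_\fp B=0$;
\item every common prime factor of $b$ and $N$ divides $mp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline\Gamma$ be the closure of $\Gamma$ in $\prod_{\ell\mid m}SO(\cL\otimes\ZZ_\ell)$. It is open, by the inverse function theorem applied to $U(\mathbf t)$. Consider a point $N_0=\langle u,y_0\rangle$ of the compact set $\langle u,\overline\Gamma y_\infty\rangle$. At each $\ell\mid m$ the stabilizer of $u$ in $\overline\Gamma$ acts irreducibly on $u^\perp$, and the null vector $y_0$ has non-zero projection to $u^\perp$. As $u+v\in u^\perp$, we may choose $y_0$ so that no component of $\langle u+v,y_0\rangle$ vanishes. Then $M/A=(N+b)/(\langle u,y\rangle+b)$ tends to $1$ as $(N,y)\to(N_0,y_0)$. By compactness there is a fixed power $m'$ of $m$ such that, for each $N$, condition (1) holds on some class modulo $m'\cL$ that meets $\Gamma y_\infty$.

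Conditions (2) and (3) are satisfied by primitive null vectors. At $p_1$ and $p_2$, take $A=1$, $B=0$, $C=t_1b^2$, with $b$ and $N+b$ units. At $p$, take $A=p^k$, $b=p^k-N$, $C=0$, and $B=(1,-t_1b^2)\in\OO_\fp\times\OO_{\bar\fp}$. By (M3), conditions (1)--(3) hold on a class modulo $Q=m'p_1p_2p^{k+1}$ that meets $\Gamma y_\infty$.

At the fixed set of primes dividing $Q$, the values of $U$ cover a fixed open subgroup. The class therefore contains a vector $y_1=\gamma_0U(\mathbf t)y_\infty$, where $\gamma_0$ lies in a fixed finite subset of $\Gamma$ and the coordinates of $\mathbf t$ lie in $[0,2Q]$.

Finally, take $y=U(2Q\mathbf t')y_1$. By (M3), $b$ is a non-zero polynomial in $\mathbf t'$ modulo every prime $\ell\nmid Q$, of degree at most two in each variable. Specialize the variables one at a time, keeping the polynomial non-zero modulo each such prime dividing $N$. Each step forbids at most two classes per prime, so the sieve gives (4) with coordinates of size $L^{O(1)}$.
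\end{proof}

Fix this $y$. By (2), $b\ne0$. So $f$ is positive definite, its coefficients are at most $X^{o(1)}$, and $M\asymp X$. With $z=B/A$ we have $f(a,c)=A|a+zc|^2+D|c|^2/A$. For $\zeta\in K$ of norm one, the matrix
\[
R_\zeta=\begin{pmatrix}1&z(1-\zeta)\\0&\zeta\end{pmatrix}
\]
therefore preserves $f$. Moreover $R_\zeta R_{\zeta'}=R_{\zeta\zeta'}$.

Write $A=p^kA'$. A \emph{multiplier} is a number $(\mu/\bar\mu)^w$, where $\mu\in\OO$ satisfies $\mu\equiv1\bmod mA'\bar\fp^k$ and has norm prime to $M$. By the Chinese remainder theorem and the sieve, we may prescribe the unit class of $\mu$ modulo $\fp^k$, as well as its valuations at the primes above $p_1p_2$. If those valuations are at most $t$, we can do so with $\log|\mu|\ll k+t$. We choose in this way the following multipliers.
\begin{itemize}
\item For $\nu=1,2$, a multiplier $\xi_\nu\equiv1\bmod\fp^k$ with $\ord_{\fp_\nu}\xi_\nu=ws$, which is a unit at $p_{3-\nu}$.
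\item For $1\le i\le k/2$, a multiplier $\eta_i$ with $\ord_\fp(\eta_i-1)=i$, which is a unit at $p_1p_2$.
\item Multipliers $\alpha_1,\dots,\alpha_w$, units at $p_1p_2$, such that the $(2-\alpha_i\mid\fp)$ are all of the $w$-th roots of unity.
\end{itemize}
For $j=(j_1,j_2)\in\{1,\dots,J\}^2$, put
\[
\cZ_j=\Big\{\xi_1^{j_1}\xi_2^{j_2}\prod_{i\in I}\eta_i\ :\ I\subset\{1,\dots,\lfloor k/2\rfloor\}\Big\},\qquad\cZ=\bigcup_j\cZ_j .
\]
Distinct subsets $I$ give elements $\zeta,\zeta'\in\cZ_j$ with $\ord_\fp(1-\zeta'/\zeta)\le k/2$.

Let $n_0$ be the product of the numbers $\nrm(\mu)^{2w}$ over all of the chosen multipliers, with the exponent raised to $2wJ$ for $\xi_1$ and $\xi_2$. Then $n_0$ is prime to $mAM$, and $n_0(\alpha_i\zeta)^{\pm1}\in\OO$ for all $\zeta\in\cZ$. Put $n=mD(An_0)^2$. By \eqref{Parameters},
\begin{equation}\label{Level}
n=X^{o(1)},\qquad\text{and}\qquad R_{\alpha_i\zeta}\Lambda(n)R_{\alpha_i\zeta}^{-1}\subset\Lambda(m)\quad\text{for all }\zeta\in\cZ .
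\end{equation}

\begin{lemma}\label{Solutions}
There are an $\alpha\in\{\alpha_1,\dots,\alpha_w\}$ and a class $x_*$ modulo $n$ with the following property. For at least $X^{1-o(1)}$ unimodular vectors $x\equiv x_*\bmod n$, we have $f(x)=M$ and $R_{\alpha\zeta}x\in(\ker\kappa)\ee$ for every $\zeta\in\cZ$.
\end{lemma}

\begin{proof}
We first define a unimodular solution $x_*\in\OO_\ell^2$ of $f(x_*)=M$ for each $\ell\mid n$. If $\ell\mid mn_0$, take $x_*=(a,0)$ with $|a|^2=M/A$ and $a\equiv1\bmod m$. This uses Lemma \ref{ChooseForm}(1) when $\ell\mid m$, and the fact that units are norms when $\ell\mid n_0$. At $p$, take
\[
a=(1,M/2A),\qquad c=(1/z,0)\qquad\text{in }\OO_\fp\times\OO_{\bar\fp}.
\]
If $\ell$ is any other prime dividing $D$, then $\ell\nmid M$ by Lemma \ref{ChooseForm}(4). As $y$ is primitive at $\ell$, the form $f$ is non-zero modulo $\ell$, so it represents a unit and hence every unit. Lastly, if $\ell\nmid mD$, the number of unimodular solutions modulo $\ell$ is $\ell^3-\ell$ when $\ell\nmid M$, and at least $(\ell^2-1)(\ell-1)$ when $\ell\mid M$. All of them are non-singular, and so they lift.

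We now apply Kloosterman's theorem in the uniform version of Malyshev \cite{Mal}. For a positive integral quaternary form of determinant $D'$, the number of representations of $M$ in a given class modulo $n$ is the product of the real and $\ell$-adic densities, with an error $O_\eps((D'n)^{O(1)}M^{3/4+\eps})$. We impose unimodularity by M\"obius inversion over the square-free ideals $\fa$ prime to $n$ with $\nrm\fa\mid M$. On $\fa\oplus\fa$ the form $f/\nrm\fa$ is integral and has the same determinant as $f$, so the total error is at most $X^{3/4+o(1)}$. In the main term, the real density is $\asymp M/D$. The primes dividing $n$ contribute at least $n^{-O(1)}$, by Hensel's lemma at $x_*$. The other primes contribute $\gg\prod_{\ell\mid M}(1-1/\ell)$. So there are at least $X^{1-o(1)}$ unimodular solutions $x\equiv x_*\bmod n$.

Let $x=(a,c)$ be one of them, let $\zeta'=\alpha_i\zeta$ with $\zeta\in\cZ$, and put
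\[
(a',c')=R_{\zeta'}x=(a+z(1-\zeta')c,\ \zeta'c).
\]
We examine each prime $\fl$ of $K$.
\begin{itemize}
\item If $\fl\nmid pn_0$, then $R_{\zeta'}\in GL(2,\OO_\fl)$ and $R_{\zeta'}\equiv1\bmod m$. Also $a'\equiv a\bmod c$ and $\ord_\fl c'=\ord_\fl c$.
\item If $\fl\mid n_0$ or $\fl=\bar\fp$, then $c,c'\in\fl$ and $a'\equiv a\bmod\fl$. Also $\ord_\fl c'\equiv\ord_\fl c\bmod w$, because $\zeta'$ is a $w$-th power.
\item If $\fl=\fp$, then $\ord_\fp c'=\ord_\fp c=k$, while $a\equiv1$ and $a'\equiv2-\alpha_i$ modulo $\fp$.
\end{itemize}
Thus $(a',c')$ is unimodular and congruent to $\ee$ modulo $m$. By \eqref{Kubota}, $\kappa(a',c')=\kappa(a,c)\,(2-\alpha_i\mid\fp)$. For each $x$ there is an $i$ that makes this equal to $1$ for all $\zeta$, and we take the $i$ that occurs most often.
\end{proof}

If $\Delta_0$ is a congruence subgroup, the count of solutions and \eqref{Criterion} already show that $N$ is a bend; this is essentially the argument of \cite{Kon}. The rest of the proof deals with the finite groups
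\[
G=\Lambda(m)/\Delta,\qquad G_1=\ker\kappa/\Delta .
\]
By Lemma \ref{Solutions} we may assume that $G_1\ne1$. Let $\pi$ be the sum of the irreducible representations of $G$ that are non-trivial on $G_1$, and put $d=\dim\pi$. By (M2), every congruence subgroup of $\Lambda(m)$ maps onto $G$, so $\pi$ is non-metaplectic. Let $\theta$ be the constant that Theorem \ref{Gap} and Lemma \ref{Counting} attach to $\pi$ and $\fp_1,\fp_2,\fp$. It does not depend on $X$ or $N$.

\section{Independence of the Rotations:}\label{Independence}

Keep the data of Section \ref{Rotations}. By \eqref{Level}, each $\zeta\in\cZ$ defines a representation $\pi_\zeta(\gamma)=\pi(R_{\alpha\zeta}\gamma R_{\alpha\zeta}^{-1})$ of $\Lambda(n)$. Let $\tau(\gamma)$ be the average of $\tr\pi_\zeta(\gamma)$ over $\zeta\in\cZ$. Although the level is only $X^{o(1)}$, the proportion of large elements with $\tau$ bounded away from zero is smaller than any fixed power of $1/X$.

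\begin{lemma}\label{Tail}
Fix $0<\delta<1$. For large $X$ and all $Y\ge1$,
\[
\#\{\gamma\in\Lambda(n):\|\gamma\|^2\le Y,\ |\tau(\gamma)|\ge\delta\}\le X^{-4}Y^2+X^{o(1)}Y^{2-\theta}.
\]
\end{lemma}

\begin{proof}
Let $\tau_j$ be the average of $\tr\pi_\zeta$ over the $Z=2^{\lfloor k/2\rfloor}$ elements of $\cZ_j$. For a set $S$ of indices, put
\[
I(S)=\sum_{\gamma\in\Lambda(n)}W_Y(\gamma)\prod_{j\in S}|\tau_j(\gamma)|^2 .
\]
Let $j$ be the lexicographically largest element of $S$, and expand $|\tau_j|^2$ as an average over $\zeta,\zeta'\in\cZ_j$. The terms with $\zeta=\zeta'$ contribute at most $(d^2/Z)I(S\setminus\{j\})$.

For $\zeta\ne\zeta'$, expand the other factors as well. Each term is the character of a tensor product of $2|S|$ representations, one of which is $\pi_\zeta$. After conjugation by $R_{\alpha\zeta}^{-1}$, that factor becomes $\pi$. Every other factor becomes $\pi^R$ or $\bar\pi^R$, where $R=R_{\zeta_0}$ and $\zeta_0=\zeta''/\zeta$ for some $\zeta''\in\cZ_{j''}$ with $j''\in S$. We sort these factors into three groups.
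\begin{itemize}
\item Let $\omega_1$ be the product of those with $j_1''<j_1$. Here $\ord_{\fp_1}\zeta_0\le-s$. Since $R\,\mathbf n(t)R^{-1}=\mathbf n(t/\zeta_0)$, the germ $\omega_1$ has room $s$ at $\fp_1$.
\item Let $\omega_2$ be the product of those with $j_1''=j_1$ and $j_2''<j_2$. In the same way it has room $s$ at $\fp_2$.
\item Let $\omega_3$ be the factor coming from $\zeta'$. Here $R=\operatorname{diag}(1,\zeta_0)\,\mathbf n(z(1-\zeta_0))$, where $\zeta_0$ is a unit at $\fp$ and $\ord_\fp(z(1-\zeta_0))\le-k/2$. By (R2), $\omega_3$ has room $k$ at $\fp$.
\end{itemize}
The first two germs have dimension at most $d^{2J^2}$, and the third has dimension $d$. As $J^2=o(s)$ and $k\to\infty$, Theorem \ref{Gap} applies. By Lemma \ref{Counting}, these terms contribute $O(d^{2J^2}Y^{2-\theta})$. Induction on $|S|$ gives
\[
I(S)\ll(d^2/Z)^{|S|}Y^2+J^2d^{2J^2}Y^{2-\theta}.
\]

If $|\tau(\gamma)|\ge\delta$, then $|\tau_j(\gamma)|\ge\delta/2$ on a set $S$ of at least $\delta J^2/2d$ indices. The number to be bounded is therefore at most $2^{J^2}(2/\delta)^{2J^2}\max_SI(S)$, the maximum being over sets of that size. By \eqref{Parameters}, $e^{O(J^2)}=X^{o(1)}$, while $(d^2/Z)^{|S|}$ is smaller than any fixed power of $1/X$.
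\end{proof}

\section{Close Pairs of Solutions:}\label{Pairs}

\begin{lemma}\label{ClosePairs}
Let $f$ be a positive definite integral Hermitian form with coefficients at most $X^{o(1)}$, and let $\cM$ be a set of $T^3$ integers of size $\asymp X$. Let $\cS\subset SL(2,\OO)$ be a set of matrices with distinct first columns, such that $f(g\ee)\in\cM$ for all $g\in\cS$. If $Y=X^{1+o(1)}/T$, then each of the inequalities
\[
\|g^{-1}g'\|^2\le Y,\qquad\|g'g^{-1}\|^2\le Y
\]
holds for at most $X^{1+o(1)}T^5$ pairs $g,g'\in\cS$.
\end{lemma}

\begin{proof}
In this proof $(M,B,C)$ and $(M',B',C')$ denote the coefficients of $f\circ g$ and $f\circ g'$. Both forms have determinant $D\le X^{o(1)}$. Since $f$ has at most $24$ automorphisms in $SL(2,\OO)$, the number $M$ and the class of $B$ modulo $M$ determine $g$ up to $24$ possibilities. We also use the elementary bound
\begin{equation}\label{Conic}
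\#\{B\in\OO/\ell^e:|B|^2\equiv-D\bmod\ell^e\}\ll(e+1)\ell^e .
\end{equation}
In particular $|\cS|\le X^{1+o(1)}T^3$.

For the first inequality, let $(a,c)$ be the first column of $g^{-1}g'$, so that $|c|^2\le Y$. The case $c=0$ gives $O(|\cS|)$ pairs. Otherwise we use the identity
\[
MM'=|Ma+Bc|^2+D|c|^2 .
\]
Given $M,M',c$, there are at most $X^{o(1)}$ values of $Ma+Bc$. Each allows at most $\nrm(c\OO+M\OO)$ classes of $B$ modulo $M$. Once $g$ is chosen, $a$ is determined, and hence so is $g'$. Finally,
\[
\sum_{0<|c|^2\le Y}\nrm(c\OO+M\OO)\le\sum_{\fa\mid M}\nrm(\fa)\,\#\{c\in\fa:0<|c|^2\le Y\}\le X^{o(1)}Y .
\]
Summing over the $T^6$ pairs $M,M'$ gives the bound.

For the second inequality, put
\[
\nu=MC'+M'C-B\bar B'-\bar BB',\qquad E=MB'-M'B,\qquad\beta=MC'-M'C+B\bar B'-\bar BB'.
\]
The integer $\nu$ is the polarization of the determinant. It can therefore be computed from $f$ and $f\circ g'g^{-1}$, and so $|\nu|\le X^{o(1)}Y$. Direct calculation gives
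\[
|E|^2=MM'\nu-D(M^2+M'^2),\qquad\beta^2-4\bar E(BC'-B'C)=\nu^2-4D^2 .
\]
Fix $M,M'$, and put $q=\gcd(M,M')$. Each $\nu$ allows at most $X^{o(1)}$ values of $E$. Two pairs $(B,B')$ with the same $E$ differ by $(Mt,M't)$ for some $t\in q^{-1}\OO$, and only the class of $t$ modulo $\OO$ matters. We count these classes at each prime power $\ell^e$ exactly dividing $q$, in two ways.

First, $\ell^e$ exactly divides one of $M,M'$, so \eqref{Conic} bounds the count by $O((e+1)\ell^e)$. Second, translation by $t$ changes $\beta$ to $\beta+2\bar Et$. If $E\ne0$, the count is therefore at most the number of square roots of $\nu^2-4D^2$ in $\OO_\ell/4\bar E$, which is $O(\ell^{\ord_\ell(\nu^2-4D^2)})$. Hence there are at most $X^{o(1)}\gcd(q,\nu^2-4D^2)$ classes if $E\ne0$. The case $E=0$ occurs for at most one $\nu$, and gives at most $X^{o(1)}q$ classes.

For each $q'\mid q$, the congruence $\nu^2\equiv4D^2\bmod q'$ has at most $X^{o(1)}$ solutions. Summing over $\nu$, we find at most $X^{o(1)}(Y+q)$ pairs for the given $M,M'$. If $q>X/T$, then $M'/M$ is a ratio of integers of size $O(T)$, which leaves $O(T^2)$ choices of $M'$ for each $M$. So $\sum_{M,M'}q\ll XT^5$, and the bound follows.
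\end{proof}

\section{Bounding the Exceptional Set:}\label{Walk}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose that the theorem fails. Then there are an $\eps\in(0,1/4)$, an orbit $\Gamma u$, and arbitrarily large $X$, such that at least $X^{4\eps}$ exceptional integers $N\in[X,2X]$ lie in the closure of the bends of $\Gamma u$.

Apply Section \ref{Rotations} to each of them. The vector $y$, the multipliers, $\alpha$, and the class $x_*$ take only $X^{o(1)}$ values altogether. With $T=\lfloor X^\eps\rfloor$, we can therefore select $T^3$ exceptional integers that share all of these data. Fix an element of $SL(2,\OO/n)$ with first column $x_*$. Complete each vector $x$ of Lemma \ref{Solutions} to a matrix $g\in SL(2,\OO)$ in that class, with $\|g\|\ll n|x|$. We obtain a set $\cS$, contained in one coset of $\Lambda(n)$, with
\[
|\cS|\ge X^{1-o(1)}T^3,\qquad\dist(o,go)=L+o(L)\quad\text{for }g\in\cS .
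\]

\medskip
\noindent\emph{Step 1: pruning.} Put $\varrho=\frac12\log(X/T)$ and $\varrho^+=\frac12\log(XT)$. Fix a maximal $1$-separated subset of $\HH^3$. For $g\in\cS\cup\cS^{-1}$, let $\varphi(g)$ and $\varphi^+(g)$ be points of this subset within distance $1$ of the points of the segment $[o,go]$ at distances $\varrho$ and $\varrho^+$ from $o$. Since $\varrho+\varrho^+=L$,
\begin{equation}\label{Overlap}
\dist\big(g\varphi(g^{-1}),\varphi^+(g)\big)=o(L).
\end{equation}
Call the fibers in $\cS$ of $g\mapsto\varphi(g)$ and of $g\mapsto\varphi(g^{-1})$ \emph{coarse cells}. Define \emph{fine cells} in the same way using $\varphi^+$.

Two elements of a fine cell satisfy one of the inequalities of Lemma \ref{ClosePairs}. The squares of the sizes of the fine cells therefore have sum at most $X^{1+o(1)}T^5$. After discarding at most a quarter of $\cS$, every fine cell has at most $X^{o(1)}T^2$ elements. There are $O(X/T)$ coarse cells. Repeatedly discard any coarse cell with fewer than $c|\cS|T/X$ remaining elements, where $|\cS|$ is the original size. For a small constant $c>0$ this loses at most another quarter. We continue to call the remaining set $\cS$. For either sign,
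\begin{equation}\label{Spread}
\begin{gathered}
\text{if $g$ is uniform in a fiber of $g\mapsto\varphi(g^{\pm1})$, then}\\
\text{$\varphi^+(g^{\pm1})$ takes each value with probability at most $X^{o(1)}T^{-2}$.}
\end{gathered}
\end{equation}

\medskip
\noindent\emph{Step 2: every rotation is biased.} Fix $g_0\in\cS$ and $\zeta\in\cZ$, and write $R=R_{\alpha\zeta}$. Choose $\gamma_\zeta\in\Lambda(m)$ with first column $Rg_0\ee$. For $g\in\cS$, the matrix $Rgg_0^{-1}R^{-1}\gamma_\zeta$ lies in $\Lambda(m)$ and has first column $Rg\ee$. It lies in $\ker\kappa$ by Lemma \ref{Solutions}. It does not lie in $\Delta$, by \eqref{Criterion}, since $f(Rg\ee)=f(g\ee)$ corresponds to an exceptional integer. Its image in $G$ is thus in $G_1\setminus\{1\}$. On $G$ we have
\[
\mathbf 1_{\{1\}}-\frac{\mathbf 1_{G_1}}{|G_1|}=\sum_{\sigma\subset\pi}\frac{\dim\sigma}{|G|}\tr\sigma ,
\]
and the left side equals $-1/|G_1|$ on $G_1\setminus\{1\}$. Put $\rho(g)=\pi_\zeta(gg_0^{-1})$. Averaging over $\cS$ and using $\sum(\dim\sigma)^2\le|G|$, we obtain
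\begin{equation}\label{Bias}
\big\|\EE_{g\in\cS}\,\rho(g)\big\|\ge1/|G| .
\end{equation}

\medskip
\noindent\emph{Step 3: long products remain biased.} Fix an integer $r$ with $2r\theta\eps\ge3$. Choose $g_1\in\cS$ uniformly. Choose $g_2$ uniformly subject to $\varphi(g_2^{-1})=\varphi(g_1^{-1})$, then $g_3$ subject to $\varphi(g_3)=\varphi(g_2)$, and continue alternately. Put
\[
\gamma=g_1g_2^{-1}g_3g_4^{-1}\cdots g_{2r-1}g_{2r}^{-1}\in\Lambda(n).
\]
Consider the functions from $\cS$ to the space of $\pi$, with the uniform probability measure on $\cS$. Let $P$ and $P'$ be the orthogonal projections that average over the fibers of $\varphi(g)$ and of $\varphi(g^{-1})$. Let $\rho$ also denote pointwise multiplication by $\rho(g)$. The operator $P\rho P'\rho^*P$ is positive semidefinite. Regard a unit vector $\mathbf v$ as a constant function. By Jensen's inequality for the spectral measure,
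\[
\EE\langle\pi_\zeta(\gamma)\mathbf v,\mathbf v\rangle=\langle(P\rho P'\rho^*P)^r\mathbf v,\mathbf v\rangle\ge\|P'\rho^*\mathbf v\|_2^{2r}\ge\big|\EE_{g\in\cS}\,\rho(g)^*\mathbf v\big|^{2r}.
\]
Sum over an orthonormal basis containing a vector that attains \eqref{Bias}, and average over $\zeta$. This gives $\EE\,\tau(\gamma)\ge2\delta$, where $\delta=\frac12|G|^{-2r}$. As $|\tau|\le d$,
\begin{equation}\label{Lower}
\Pr\big(|\tau(\gamma)|\ge\delta\big)\ge\delta/d .
\end{equation}
The right side does not depend on $X$.

\medskip
\noindent\emph{Step 4: long products are well spread.} Let $h_i$ be $g_i$ for odd $i$ and $g_i^{-1}$ for even $i$. Put $\gamma_i=h_1\cdots h_i$, and define
\[
o_0=\varphi(h_1),\qquad o_i=\gamma_i\varphi(h_i^{-1})\quad(1\le i\le2r).
\]
By construction $o_{i-1}=\gamma_{i-1}\varphi(h_i)$. By \eqref{Overlap}, $o_i$ is within $o(L)$ of $\gamma_{i-1}\varphi^+(h_i)$. Therefore $\dist(o_{i-1},o_i)\le\log T+o(L)$. Moreover, by \eqref{Spread}, given $o_0$ and $h_1,\dots,h_{i-1}$, the point $o_i$ falls in any given unit ball with probability at most $X^{o(1)}T^{-2}$.

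Put $\beta=2-\theta$. For all $o',o''\in\HH^3$ and $t\ge0$,
\[
\int_{\dist(o',x)\le t}e^{-\beta\dist(x,o'')}\,dx\ll e^{\beta t}e^{-\beta\dist(o',o'')}.
\]
To see this, consider the sphere of radius $t$ about $o'$. The points whose Gromov product with $o''$, based at $o'$, is $t'+O(1)$ have area $O(e^{2(t-t')})$. They lie at distance $\dist(o',o'')+t-2t'+O(1)$ from $o''$. Sum over $0\le t'\le t$, using $\beta>1$, and then integrate over the radius.

It follows that the conditional expectation of $e^{-\beta\dist(o_i,o'')}$ is at most $X^{o(1)}T^{-\theta}e^{-\beta\dist(o_{i-1},o'')}$. Both $\dist(o,o_0)$ and $\dist(o_{2r},\gamma o)$ are at most $\varrho+1$. Iterating with $o''=\gamma'o$ and applying Markov's inequality, we get for every $\gamma'\in\Lambda(n)$
\[
\Pr(\gamma=\gamma')\le X^{2+o(1)}\,T^{-2r\theta}\,\|\gamma'\|^{-2(2-\theta)} .
\]
We also have $\|\gamma\|^2\le Y_0$, where $Y_0=X^{1+o(1)}T^{2r}$. Summing over dyadic ranges of $\|\gamma'\|^2$ with Lemma \ref{Tail} gives
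\[
\Pr\big(|\tau(\gamma)|\ge\delta\big)\le X^{2+o(1)}T^{-2r\theta}\big(X^{-4}Y_0^\theta+1\big)\le X^{-2+\theta+o(1)}+X^{-1+o(1)} .
\]
For large $X$ this contradicts \eqref{Lower}.
\end{proof}

\section{Packings without Congruence Stabilizers:}

It remains to construct the examples. Recall that a packing is super-integral if its orbit under the reflections through its own spheres, called its superpacking, has integral bends.

\begin{proof}[Proof of Theorem \ref{Examples}]
Start with an integral Soddy packing. The spheres of its superpacking have integral bends and bound disjoint hyperplanes of $\HH^4$, which we call walls. An arithmetic lattice $\widetilde\Gamma$, containing the reflections in the walls, permutes them transitively. Call two walls \emph{neighbors} if they are tangent and bound a common component of the complement of all the walls.

Let $W,W'$ be neighbors, and work in a torsion-free subgroup of finite index in $\widetilde\Gamma$. Choose a loxodromic element preserving $W$ whose fixed points are close together and away from $\partial W'$. By the Klein--Maskit combination theorem, a high power of it and the stabilizer of $W'$ generate a geometrically finite free product. By Bergeron, Haglund, and Wise \cite[Theorem 1.4 and Section 9]{BHW}, such a subgroup is a retract of a subgroup of finite index. Hence some torsion-free normal subgroup $\Gamma_1$ of finite index in $\widetilde\Gamma$ has a homomorphism $\psi:\Gamma_1\to\ZZ$ that vanishes on the stabilizer of $W'$ but not on that of $W$.

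By normality, every wall has such a neighbor, with such a homomorphism, on each of its sides. Make one choice for each of the finitely many $\Gamma_1$-orbits of sides of walls. Taking generic linear combinations, we may assume that $\psi=\psi_\Omega$ depends only on the $\Gamma_1$-orbit $\Omega$ of the neighbor. Fix a wall $W_\Omega$ in each orbit $\Omega$ that occurs, and a large prime $\ell$. Delete the walls $\gamma W_\Omega$ with $\gamma\in\Gamma_1$ and $\psi_\Omega(\gamma)\equiv0\bmod\ell$.

The surviving walls are invariant under a subgroup $\Gamma_2$ of finite index. A component of their complement covers a manifold of finite volume with totally geodesic boundary, so its boundary walls define a Kleinian packing $\cP$ \cite{KK}. The superpacking of $\cP$ lies in that of the Soddy packing, so $\cP$ is super-integral. Each surviving wall passes through a cusp of $\Gamma_2$, and has parallel surviving walls through that cusp on both sides. Therefore every sphere of $\cP$ is tangent to another.

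Let $W$ be a wall of $\cP$, and let $W'$ and $\psi$ be the choices made on the side of the component. Suppose that a congruence subgroup $H$ of the stabilizer of $W$ preserves $\cP$. The translates of $W'$ under $H\cap\Gamma_1$ belong to $\cP$ exactly when they survive. So either all of them or none of them survive, which forces $\psi\equiv0\bmod\ell$ on $H\cap\Gamma_1$. Now the stabilizer of $W$ in $\Gamma_1$ contains the image of a subgroup $\Delta'$ of finite index in a Bianchi group $SL(2,\OO)$, chosen independently of $\ell$. For large $\ell$, the map $\psi$ sends $\Delta'$ onto $\ZZ/\ell$, and we have just shown that this map factors through the closure of $\Delta'$ in $SL(2,\widehat\OO)$. That closure has finite abelianization. As there are only finitely many $\Gamma_1$-orbits of walls, this is impossible once $\ell$ is large.
\end{proof}

\end{document}
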